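\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{construction}{Construction}

\allowdisplaybreaks

\begin{document}
\title{Proof of a conjecture on partitions of graphs into isolating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mathcal{F}$ be a set of graphs. A set $D$ of vertices of a graph $G$ is $\mathcal{F}$-isolating if deleting the closed neighbourhood of $D$ leaves no copy of a member of $\mathcal{F}$. It is known that, apart from at most two exceptions, every connected $n$-vertex graph has an $\mathcal{F}$-isolating set of size at most $n/(k+1)$ when $\mathcal{F}$ consists of the graphs of chromatic number at least $k$, the regular graphs of degree at least $k-1$, or the star $K_{1,k}$. We ask into how many $\mathcal{F}$-isolating sets the whole vertex set can be partitioned. In the first case, we prove that the answer is exactly $k+1$: for $k \geq 3$, the vertex set of any connected graph other than $K_k$ splits into $k+1$ sets such that deleting the closed neighbourhood of any one of them leaves a $(k-1)$-colourable graph. This proves a conjecture of Zhang, Yang and Jin on $k$-cliques in a stronger form. It extends theorems of Ore ($k=1$) and of Boyer and Goddard ($k=2$) to every $k$, and it implies the clique isolation bound of Borg, Fenech and Kaemawichanurat. We solve the other two cases asymptotically. The answer is $(1-o(1))k$ for regular graphs, but only $(1+o(1))k/\ln k$ for stars.
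\end{abstract}

\section{Introduction} \label{Introsection}

Graphs in this paper are finite and simple. For a positive integer $n$, we write $[n]$ for $\{1, \dots, n\}$ and $\mathbb{Z}_n$ for the integers modulo $n$. Let $G$ be a graph with vertex set $V(G)$ and edge set $E(G)$. The set of neighbours of a vertex $v$ is $N(v)$, and $N[v] = N(v) \cup \{v\}$. For $X \subseteq V(G)$, we put $N[X] = \bigcup_{v \in X} N[v]$, we write $G[X]$ for the subgraph induced by $X$, and we write $G - X$ for $G[V(G) \backslash X]$. The chromatic number of $G$ is $\chi(G)$. As usual, $K_k$, $C_k$ and $K_{1,k}$ are the $k$-clique, the $k$-cycle and the star with $k$ edges, and $\simeq$ denotes isomorphism.

Given a set $\mathcal{F}$ of graphs, a subset $D$ of $V(G)$ is \emph{$\mathcal{F}$-isolating} if no subgraph of $G - N[D]$ is a copy of a member of $\mathcal{F}$. The least size of such a set is $\iota(G,\mathcal{F})$. We write $F$ in place of $\{F\}$. The $K_1$-isolating sets are the dominating sets, so $\iota(G,K_1)$ is the domination number $\gamma(G)$.

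A \emph{$q$-colouring} of $G$ is any function from $V(G)$ to a set of $q$ colours. It is \emph{proper} if adjacent vertices have different colours. When a colouring is understood, $D_i$ is the set of vertices of colour $i$, and
\[U_i = V(G) \backslash N[D_i].\]
The colouring is \emph{$\mathcal{F}$-isolating} if each of the $q$ sets $D_i$ is $\mathcal{F}$-isolating. If $G$ has at least $q$ vertices, then such a colouring exists exactly when $V(G)$ can be partitioned into $q$ $\mathcal{F}$-isolating sets. Merging two colours of an $\mathcal{F}$-isolating colouring gives another one. Let $p(\mathcal{F})$ be the largest $q$ such that, up to isomorphism, all but finitely many connected graphs have an $\mathcal{F}$-isolating $q$-colouring.

Isolation goes back to Caro and Hansberg \cite{CaHa17}. Much of the subject concerns upper bounds for connected graphs. Let $G$ be a connected graph with $n$ vertices. Call $(G,k)$ \emph{special} if $G \simeq K_k$, or if $k = 2$ and $G \simeq C_5$. Borg, Fenech and Kaemawichanurat \cite{BFK} proved the sharp bound
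\begin{equation} \iota(G,K_k) \leq \frac{n}{k+1} \label{BFKbound}
\end{equation}
for every pair $(G,k)$ that is not special. For $k=1$ this is due to Ore \cite{Ore}, and for $k=2$ it is due to Caro and Hansberg \cite{CaHa17} and \.{Z}yli\'{n}ski \cite{Z}. Following \cite{Borgrsc}, let $\mathcal{F}_{0,k} = \{K_{1,k}\}$, let $\mathcal{F}_{1,k}$ consist of the regular graphs of degree at least $k-1$, and let $\mathcal{F}_{2,k}$ consist of the graphs $F$ with $\chi(F) \geq k$. Borg \cite{Borgrsc} showed that, with the same exceptions,
\begin{equation} \iota(G,\mathcal{F}_{i,k}) \leq \frac{n}{k+1} \quad \mbox{for } i \in \{0,1,2\}. \label{Borgbound}
\end{equation}
This includes his earlier bound $n/4$ for the isolation of cycles \cite{Borg}. He also obtained a sharp bound on $\iota(G,F)$ in terms of $|E(G)|$ for every graph $F$ with $\gamma(F) = 1$ \cite{Borgdom}. Stars and cliques are the sparsest and the densest of these graphs.

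Ore's bound has a structural reason: the vertex set of a connected graph other than $K_1$ is the union of two disjoint dominating sets. The proofs of (\ref{BFKbound}) and (\ref{Borgbound}) produce a single small set by induction, and they do not show whether there is a similar reason in general. Boyer and Goddard \cite{BG} found one for $k = 2$, proving that $G$ has a $K_2$-isolating $3$-colouring unless $(G,2)$ is special. Zhang, Yang and Jin \cite[Conjecture~1.7]{ZYJ} then conjectured that, for every $k \geq 3$, every connected graph other than $K_k$ has a $K_k$-isolating $(k+1)$-colouring. They verified this for graphs of maximum degree at most $k$. We prove the conjecture, and we treat the same question for all three families in (\ref{Borgbound}). Our upper bounds on $p(\mathcal{F})$ use the following graphs.

\begin{construction} \label{const} \emph{Let $H$ be a connected graph, let $u \in V(H)$, and let $t \geq 1$. The graph $H_t$ is obtained from $H$ by adding new vertices $z_1, \dots, z_t$ and the edges $uz_1, z_1z_2, \dots, z_{t-1}z_t$.}
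\end{construction}

If $D$ is an $\mathcal{F}$-isolating set of $H_t$ and $z_1 \notin D$, then $D \cap V(H)$ is an $\mathcal{F}$-isolating set of $H$. An $\mathcal{F}$-isolating $(q+1)$-colouring of $H_t$ therefore gives $q$ disjoint $\mathcal{F}$-isolating sets of $H$. Since $t$ is arbitrary,
\begin{equation} p(\mathcal{F}) \leq q \mbox{ if some connected graph has no $\mathcal{F}$-isolating $q$-colouring.} \label{upper}
\end{equation}
In particular, $p(\mathcal{F}) \leq |V(F)| + 1$ for each connected member $F$ of $\mathcal{F}$. Our main result is the following.

\begin{theorem} \label{mainresult} If $k \geq 1$, $G$ is a connected graph, and $(G,k)$ is not special, then $G$ has a $(k+1)$-colouring such that
\[\chi(G - N[D_i]) \leq k-1\]
for each colour $i$. Consequently, $p(\mathcal{F}_{2,k}) = p(K_k) = k+1$.
\end{theorem}

This contains the conjecture of Zhang, Yang and Jin. Taking a smallest colour class gives (\ref{BFKbound}) and the case $i=2$ of (\ref{Borgbound}). More generally, for any non-negative weights on the vertices, some $\mathcal{F}_{2,k}$-isolating set carries at most a fraction $\frac{1}{k+1}$ of the total weight. The next two theorems deal with the other two families.

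\begin{theorem} \label{degresult} Let $0 < \varepsilon < 1$, and let $k$ be sufficiently large in terms of $\varepsilon$. Every graph $G$ has a $\lfloor (1-\varepsilon)k \rfloor$-colouring such that, for each colour $i$, no subgraph of $G - N[D_i]$ has minimum degree at least $k$. Consequently, $p(\mathcal{F}_{1,k}) = (1-o(1))k$ as $k \to \infty$.
\end{theorem}

\begin{theorem} \label{starresult} Let $0 < \varepsilon < 1$, and let $k$ be sufficiently large in terms of $\varepsilon$.\\
(a) Every graph has a $K_{1,k}$-isolating $q$-colouring with $q \geq (1-\varepsilon)k/\ln k$.\\
(b) $p(K_{1,k}) \leq (1+\varepsilon)k/\ln k$.\\
Thus, $p(\mathcal{F}_{0,k}) = (1+o(1))k/\ln k$ as $k \to \infty$.
\end{theorem}

So the three families, which obey the same bound (\ref{Borgbound}), behave differently under partitioning. For stars, the analogue of Ore's partition fails by a logarithmic factor. If $F$ has $\ell$ vertices and $\gamma(F) = 1$, then $F$ contains $K_{1,\ell-1}$, and hence
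\[(1-o(1))\frac{\ell}{\ln \ell} \leq p(F) \leq \ell+1.\]
Stars attain the lower bound, and cliques attain the upper bound.

Theorems~\ref{degresult} and \ref{starresult} place no restriction on the maximum degree. This differs from the situation for domination. A graph of minimum degree $\delta$ and maximum degree $\Delta$ has $(1-o(1))\delta/\ln \Delta$ disjoint dominating sets \cite{FHKS}, but no condition on $\delta$ alone guarantees even three \cite{Zelinka}.

Zhang, Yang and Jin also conjectured that every connected graph other than $K_3$ has four disjoint sets that isolate all cycles \cite[Conjecture~1.8]{ZYJ}. We do not settle this. The case $k=3$ of Theorem~\ref{mainresult} proves it with odd cycles in place of cycles. Theorem~\ref{degresult} is an asymptotic form of the statement $p(\mathcal{F}_{1,k}) = k+1$, which would extend both conjectures for large graphs.

The proof of Theorem~\ref{mainresult} is not inductive. A greedy colouring with cyclically ordered colours works everywhere except at one starting vertex, and this vertex is handled by rotating a longest suitable path. Colouring paths cyclically and shifting colours by one are used for three colours by Boyer and Goddard \cite{BG, BG2}. Theorem~\ref{degresult} is proved by the semi-random method (see \cite{MR}), with the Local Lemma applied once to all the main rounds together. In Theorem~\ref{starresult}, the two-stage colouring in (a) follows an idea from \cite{FHKS, BPRS}, and the random construction in (b) is in the spirit of \cite{Alon}.

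\section{Proof of Theorem~\ref{mainresult}} \label{Proofsection}

The cases $k=1$ and $k=2$ are the results of Ore \cite{Ore} and of Boyer and Goddard \cite{BG} stated above. Throughout this section, $k \geq 3$, $q = k+1$, the set of colours is $\mathbb{Z}_q$, and congruences are modulo $q$. We call a colouring of $G$ \emph{good} if $\chi(G[U_i]) \leq q-2$ for each $i \in \mathbb{Z}_q$. We need two lemmas.

\begin{lemma} \label{extension}
Let $G$ be a connected graph, and let $\emptyset \neq X \subseteq V(G)$. Every proper colouring of $G[X]$ extends to a colouring $c$ of $G$ such that\\
(a) $c$ is proper on $G[U_i]$ for each $i \in \mathbb{Z}_q$, and\\
(b) each $v \in V(G) \backslash X$ has a neighbour of colour $c(v) - 1$.\\
Moreover, if a given vertex $z \notin X$ has neighbours in $X$ of all $q$ colours, then $c(z)$ may be prescribed.
\end{lemma}
\textbf{Proof.} Colour the vertices outside $X$ one at a time, always choosing a vertex $v$ that has a coloured neighbour, and starting with $z$ if $z$ is given. Let $S$ be the set of colours on the neighbours of $v$ at that moment. If $S = \mathbb{Z}_q$, then give $v$ any colour; such a vertex lies in none of the sets $U_i$. Otherwise, as $S \neq \emptyset$, there is some $j \notin S$ with $j-1 \in S$, and we give $v$ the colour $j$. This gives (b). If an edge has both ends of the same colour, then the end coloured later is outside $X$ and had $S = \mathbb{Z}_q$. This gives (a).~\hfill{$\Box$}
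\\

A \emph{track} of $G$ is a sequence $(v_0, \dots, v_m)$ of distinct vertices such that consecutive vertices are adjacent and $v_av_b \notin E(G)$ whenever $a \equiv b$. Thus, giving each $v_t$ the colour $t$ is a proper colouring of $G[\{v_0, \dots, v_m\}]$.

\begin{lemma} \label{track}
Let $G$ be a connected graph with no good colouring, let $(v_0, \dots, v_m)$ be a longest track of $G$, and let $X = \{v_0, \dots, v_m\}$. Let $c$ be a colouring of $G$ that gives each $v_t$ the colour $t$ and satisfies (a) and (b) of Lemma~\ref{extension}. Then,
\[\chi(G[U_{-1}]) = q-1 \quad \mbox{and} \quad \chi(G[U_i]) \leq q-2 \mbox{ for each } i \in \mathbb{Z}_q \backslash \{-1\}.\]
Furthermore, $v_0 \in U_{-1}$, $m \equiv -2$ and $v_0v_m \in E(G)$.
\end{lemma}
\textbf{Proof.} Every vertex $v \neq v_0$ has a neighbour of colour $c(v)-1$. Hence, no vertex of $U_i \backslash \{v_0\}$ has colour $i$ or $i+1$. As $c(v_0) = 0$, it follows from (a) that $\chi(G[U_i]) \leq q-2$ for $i \neq -1$, and that $c$ properly colours $G[U_{-1} \backslash \{v_0\}]$ with the colours $1, \dots, q-2$.

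Since $c$ is not good, $\chi(G[U_{-1}]) = q-1$, $v_0 \in U_{-1}$, and $v_0$ has a neighbour $w \in U_{-1}$ of colour $-2$. No neighbour of $w$ has colour $-1$. If $w \notin X$, then $(w, v_0, \dots, v_m)$ is a longer track. Thus, $w = v_a$ for some $a \equiv -2$. If $a < m$, then $v_{a+1}$ is a neighbour of $w$ of colour $-1$. Therefore, $a = m$.~\hfill{$\Box$}
\\

\noindent
\textbf{Proof of Theorem~\ref{mainresult}.} The last statement follows from the first and (\ref{upper}). Suppose that $G$ is a connected graph, other than a $k$-clique, with no good colouring. Let $(v_0, \dots, v_m)$ be a longest track, let $X = \{v_0, \dots, v_m\}$, and let $\ell = m+1$. By Lemmas~\ref{extension} and \ref{track}, $\ell \equiv -1$, $v_0v_m \in E(G)$, and $v_0$ is not adjacent to any $v_t$ with $0 \leq t \leq m$ and $t \equiv -1$. Hence, $(v_1, \dots, v_m, v_0)$ is also a longest track, and the same argument applies to it.

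Define $v_t$ for all integers $t$ by $v_{t+\ell} = v_t$. We have shown that $(v_s, \dots, v_{s+m})$ is a longest track for every integer $s$. Let $c_s$ be the proper colouring of $G[X]$ given by
\[c_s(v_t) = t \quad \mbox{for } s \leq t \leq s+m.\]
Then, $c_{s+1}$ is obtained from $c_s$ by changing the colour of $v_s$ from $s$ to $s-1$, and
\begin{equation} c_{s+\ell}(x) = c_s(x) - 1 \quad \mbox{for each } x \in X. \label{period}
\end{equation}
Shifting the subscripts and the colours by $s$ turns $c_s$ into $c_0$, so we are free to choose which vertex of $X$ is called $v_0$.
\\

\noindent
\textbf{Case 1:} \emph{$X \neq V(G)$.} Since $G$ is connected, we may assume that $v_0$ has a neighbour $z \notin X$. For each $s$, let $S_s = \{c_s(x) \colon x \in N(z) \cap X\}$. If $zv_s \notin E(G)$, then $S_{s+1} = S_s$. If $zv_s \in E(G)$, then $s-1 \in S_s$, because otherwise $(z, v_s, \dots, v_{s+m})$ is a longer track. In both cases, $S_{s+1} \subseteq S_s$. By (\ref{period}),
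\[\{j-1 \colon j \in S_0\} = S_\ell \subseteq S_0.\]
As $S_0 \neq \emptyset$, we obtain $S_0 = \mathbb{Z}_q$. By Lemma~\ref{extension}, we can extend $c_0$ so that $z$ has colour $-1$. Then, $v_0 \notin U_{-1}$, which contradicts Lemma~\ref{track}.
\\

\noindent
\textbf{Case 2:} \emph{$X = V(G)$.} If $\ell = k$, then $\chi(G) \leq k-1$ as $G \not\simeq K_k$, and every colouring is good. Since $\ell \equiv -1$, it follows that
\begin{equation} m \geq 2q-2. \label{long}
\end{equation}
Let $W_s$ be the set $U_{s-1}$ of the colouring $c_s$. By Lemma~\ref{track}, $\chi(G[W_s]) = q-1$. Now $c_s$ properly colours $G[W_s]$ without the colour $s-1$, so no colour can be dropped and no two colours can be merged. That is,
\begin{equation} \parbox{0.8\textwidth}{under $c_s$, each colour other than $s-1$ occurs in $W_s$, and any two of these colours occur on the ends of some edge of $G[W_s]$.} \label{complete}
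\end{equation}
If $s \leq t < s+m$ and $t \equiv s-2$, then $v_{t+1}$ has colour $s-1$, so $v_t \notin W_s$. Thus, $v_{s+m} = v_{s-1}$ is the only vertex of $W_s$ of colour $s-2$. As $q \geq 4$, the colour $s+1$ differs from $s-1$ and $s-2$. By (\ref{complete}), there is a vertex $y_s$ with
\[y_s \in W_s \cap N(v_{s-1}) \quad \mbox{and} \quad c_s(y_s) = s+1.\]
By (\ref{period}), we can choose these vertices so that $y_{s+\ell} = y_s$ for each $s$.

We claim that $y_0, \dots, y_m$ are distinct. Otherwise, by periodicity, there are integers $a$, $s$ and $s'$ with $y_s = y_{s'} = v_a$ and $a - m \leq s < s' \leq a$. Then, $c_s(v_a) = c_{s'}(v_a) = a$, so $s \equiv a-1 \equiv s'$. Since $s \leq s'-1 \leq s+m$, we have $c_s(v_{s'-1}) = s-1$. But $v_{s'-1}$ is adjacent to $y_{s'} = y_s$, which contradicts $y_s \in W_s$. The claim follows. As $G$ has only $m+1$ vertices, every vertex of $G$ is equal to some $y_s$.

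We next show that
\begin{equation} v_{a-1}v_{a+1} \in E(G) \quad \mbox{for every integer } a. \label{square}
\end{equation}
By the claim, we may assume that $v_a = y_0$ and $0 \leq a \leq m$. Then, $a \equiv 1$, so $1 \leq a \leq m-1$. Let $c'$ be obtained from $c_0$ by giving $v_a$ the colour $-1$. Since $v_a \in W_0$, $c'$ is proper. Let $U_i'$ be the set $U_i$ of the colouring $c'$.

For $i \notin \{1,-1\}$, the set of vertices of colour $i$ has not changed, so $\chi(G[U_i']) \leq q-2$ by Lemma~\ref{track}. Since $v_a$ is adjacent to $v_m$, we have $U_{-1}' \subseteq W_0 \backslash \{v_m\}$. On this set, $c_0$ uses neither $-1$ nor $-2$, so $\chi(G[U_{-1}']) \leq q-2$. As $c'$ is not good, $\chi(G[U_1']) \geq q-1$.

Let $0 \leq t \leq m$. If $c'(v_t) = 0$, then $t < m$, and $c'(v_{t+1}) = 1$ unless $t = a-1$. If $c'(v_t) = 2$, then $t > 0$, and $c'(v_{t-1}) = 1$ unless $t = a+1$. Hence, on $U_1' \backslash \{v_{a-1}, v_{a+1}\}$, the proper colouring $c'$ uses only the $q-3$ colours in $\mathbb{Z}_q \backslash \{0,1,2\}$. If $v_{a-1}$ and $v_{a+1}$ were not adjacent, then one further colour would serve for both, giving $\chi(G[U_1']) \leq q-2$. This proves (\ref{square}).

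Let $r$ be the largest member of $[q-1]$ such that $v_tv_{t+d} \in E(G)$ for every integer $t$ and every $d \in [r]$. By (\ref{square}), $r \geq 2$. By (\ref{long}), $v_{-1} = v_m$ and $v_{q-2}$ are distinct. They have the same colour under $c_0$, so they are not adjacent, and hence $r \leq q-2$. By the maximality of $r$, $v_tv_{t+r+1} \notin E(G)$ for some $t$. We may assume that $t = -2$, that is,
\begin{equation} v_{m-1}v_{r-1} \notin E(G). \label{nonedge}
\end{equation}

Consider the colouring $c_0$, and let $0 \leq t \leq m$. If $t \equiv r-1$ and $t \neq r-1$, then $v_{t-r}$ is a neighbour of $v_t$ of colour $-1$. If $t \equiv -3$ and $t \neq m-1$, then $v_{t+2}$ is a neighbour of $v_t$ of colour $-1$. Neither $r-1$ nor $-3$ is congruent to $-1$. By (\ref{complete}), it follows that $v_{r-1}$ is the unique vertex of $W_0$ of colour $r-1$, and that $v_{m-1}$ is the unique vertex of $W_0$ of colour $-3$. These vertices are distinct by (\ref{long}), so their colours are distinct. By (\ref{complete}), they are adjacent, which contradicts (\ref{nonedge}).~\hfill{$\Box$}

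\section{Proof of Theorem~\ref{degresult}} \label{Degsection}

In this section and the next, $\varepsilon$ is fixed, $k$ is large, and asymptotic estimates are uniform over all graphs. We use two standard inequalities (see \cite{AS, MR}). By Chernoff's inequality, if $0 < \delta < 1$ and $Z$ is a sum of independent indicator variables with $\mathbb{E}Z \geq \mu$, then $\Pr(Z < (1-\delta)\mu) \leq e^{-\delta^2\mu/2}$. By McDiarmid's inequality \cite{McD}, if $Z$ is a function of at most $n$ independent variables, and changing one variable changes $Z$ by at most $1$, then $\Pr(Z > \mathbb{E}Z + \lambda) \leq e^{-2\lambda^2/n}$ for $\lambda > 0$. We also need two lemmas. The first is a form of the Lov\'{a}sz Local Lemma.

\begin{lemma} \label{LLL}
Consider finitely many independent random variables and finitely many events. Suppose that each event $A$ is determined by a specified set of $n_A$ variables and has a weight $x_A \in (0, 1/2]$. Suppose that, for each variable, the events whose sets contain it have total weight at most $\eta$. If
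\[\Pr(A) \leq x_A e^{-2\eta n_A}\]
for each $A$, then with positive probability none of the events occurs.
\end{lemma}
\textbf{Proof.} The events $B \neq A$ that share a variable with $A$ have total weight at most $\eta n_A$. Since $1-x \geq e^{-2x}$ for $0 \leq x \leq 1/2$, we have $\Pr(A) \leq x_A \prod_B (1-x_B)$, the product being over these events. This is the hypothesis of the general Local Lemma \cite[Lemma~5.1.1]{AS}.~\hfill{$\Box$}
\\

The second lemma is what frees our results from any dependence on the maximum degree.

\begin{lemma} \label{peel}
For any graph $G$ and any integer $b \geq 1$, there are vertices $w_j$ and sets $Y_j \subseteq N(w_j)$, indexed by a possibly empty set $J$, with the following properties.\\
(a) $|Y_j| \geq b$ for each $j \in J$, and every vertex of $G' = G - \{w_j \colon j \in J\}$ has fewer than $b$ neighbours in $G'$.\\
(b) If $u \in V(G)$ and $\phi$ is a non-negative non-increasing function on $[b, \infty)$, then
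\[\sum_{j \in J \colon u \in Y_j} \phi(|Y_j|) \leq b\phi(b) + \sum_{d = b+1}^{\infty} \phi(d).\]
\end{lemma}
\textbf{Proof.} While the current graph has a vertex of degree at least $b$, delete a vertex of maximum degree. Let $w_j$ be the $j$th vertex deleted, and let $Y_j$ be its set of neighbours just before its deletion. Then, (a) holds.

Fix $u$ and $d$, and let $I = \{j \in J \colon u \in Y_j, \, |Y_j| \leq d\}$. Suppose $I \neq \emptyset$. Just before step $\min I$, the maximum degree is at most $d$, and each $w_j$ with $j \in I$ is still present and adjacent to $u$. Thus, $|I| \leq d$. It follows that the $a$th smallest of the sets $Y_j$ containing $u$ has size at least $\max\{a,b\}$. This gives (b).~\hfill{$\Box$}
\\

\noindent
\textbf{Proof of Theorem~\ref{degresult}.} The last statement follows from (\ref{upper}) and the first statement with $k-1$ in place of $k$. To prove the first statement, let
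\begin{gather*} \delta = \varepsilon/6, \quad q = \lfloor (1-\varepsilon)k \rfloor, \quad b = \lceil k^{3/2} \rceil, \quad R = \lceil \ln^3 k \rceil, \\
\theta = (1-2\delta)/R, \quad \sigma = \lfloor (1-3\delta)\theta k \rfloor, \quad \tau = \lceil k/\ln^2 k \rceil.
\end{gather*}
For $r \in [R+1]$, let $t_r = \max\{q - (r-1)\sigma, \tau\}$. Since $R\sigma \geq (1-5\delta)k - R \geq q$, we have $t_1 = q$ and $t_{R+1} = \tau$. Also, $t_{r+1} \geq t_r - \sigma$ for $r \in [R]$. Let $w_j$, $Y_j$ and $G'$ be given by Lemma~\ref{peel}. Until the last paragraph of the proof, neighbourhoods are taken in $G'$. The set of colours is $[q]$.
\\

\noindent
\textbf{Step 1:} \emph{The random process.} Let $\theta_0 = \theta_{R+1} = \delta$, and let $\theta_r = \theta$ for $r \in [R]$. For each $u \in V(G)$, choose $\rho(u) \in \{0, 1, \dots, R+1\}$ with $\Pr(\rho(u) = r) = \theta_r$, and choose $\xi(u)$ uniformly from $[0,1)$, all choices being independent. Each vertex $u$ of $G$ with $\rho(u) = 0$ \emph{picks} the colour $1 + \lfloor q\xi(u) \rfloor$.

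For each colour $i$, we define sets $V(G') = W_i^1 \supseteq \dots \supseteq W_i^{R+1}$ in $R$ rounds. The \emph{list} of a vertex $u$ of $G'$ at time $r$ is $L_r(u) = \{i \colon u \in W_i^r\}$. In round $r \in [R]$, each vertex $u$ of $G'$ with $\rho(u) = r$ picks the $a$th smallest member of $L_r(u)$ for every $a \in [|L_r(u)|]$ that is congruent to $\lfloor t_r \xi(u) \rfloor$ modulo $t_r$. Thus, $u$ picks each colour in its list with probability exactly $1/t_r$, however long the list is, and $u$ picks at most one colour if $|L_r(u)| \leq t_r$. Let $P_i^r$ be the set of vertices that pick $i$ in round $r$, and let
\[W_i^{r+1} = \{v \in W_i^r \backslash N[P_i^r] \colon |N(v) \cap W_i^r| \geq k\}.\]

For $v \in V(G')$, $i \in [q]$ and $j \in J$, define the following events.
\begin{itemize}
\item $A(v,i,r)$, for $r \in [R+1]$: the set $N(v) \cap W_i^r$ has at least $k$ members, but fewer than $(1-\delta)\theta_r k$ of its members $u$ have $\rho(u) = r$.
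\item $B(v,r)$, for $r \in [R]$: we have $|L_r(u)| \leq t_r$ for each $u \in N[v]$, none of $A(v,1,r), \dots, A(v,q,r)$ occurs, and $|L_{r+1}(v)| > t_{r+1}$.
\item $C_j$: some colour is not picked by any $u \in Y_j$ with $\rho(u) = 0$.
\end{itemize}

\noindent
\textbf{Step 2:} \emph{The probability of $A(v,i,r)$.} Fix $i$ and $r$. For $a \leq r$, the set $W_i^a$ is determined by $P_i^1, \dots, P_i^{a-1}$. For $a < r$, given $\rho$ and the outcome of the rounds before round $a$, the events $u \in P_i^a$ are independent. Each has probability $1/t_a$ if $\rho(u) = a$ and $u \in W_i^a$, and probability $0$ otherwise. Hence, the conditional distribution of $P_i^a$ depends only on $\rho$ and $P_i^1, \dots, P_i^{a-1}$.

Let $\mathcal{E}$ be an event of positive probability that specifies $P_i^1, \dots, P_i^{r-1}$. It also specifies $W_i^1, \dots, W_i^r$. By the chain rule,
\[\Pr(\mathcal{E} \mid \rho) = \prod_{u \in V(G')} g_u(\rho(u))\]
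for some functions $g_u$ that depend only on $\mathcal{E}$. A vertex $u$ of $W_i^r$ lies in $W_i^a \backslash P_i^a$ for each $a \in \{1, \dots, r-1\}$. For such a vertex, $g_u(a) = 1 - 1/t_a$ if $1 \leq a < r$, and $g_u(a) = 1$ otherwise. By Bayes' formula, the variables $\rho(u)$ are independent given $\mathcal{E}$, and for each $u \in W_i^r$,
\[\Pr(\rho(u) = r \mid \mathcal{E}) = \frac{\theta_r}{\sum_a \theta_a g_u(a)} \geq \theta_r.\]
Since $\theta_r \geq \theta$, Chernoff's inequality gives
\begin{equation} \Pr(A(v,i,r)) \leq \exp(-\delta^2\theta k/2). \label{probA}
\end{equation}

\noindent
\textbf{Step 3:} \emph{The probability of $B(v,r)$.} Condition on $\rho$ and on the values $\xi(u)$ with $\rho(u) < r$. This determines the lists at time $r$, and hence the first two requirements of $B(v,r)$. Suppose that these hold. Let $s = (1-\delta)\theta k$, and let $i \in L_r(v)$. If $|N(v) \cap W_i^r| < k$, then $i \notin L_{r+1}(v)$. Otherwise, at least $s$ neighbours of $v$ each pick $i$ independently with probability $1/t_r$. Since $s/t_r \leq \theta k/\tau \leq 1/\ln k$, the conditional expectation of $|L_{r+1}(v)|$ is at most
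\[t_r e^{-s/t_r} \leq t_r - s + \frac{s^2}{2t_r} \leq t_r - (1-2\delta)\theta k \leq t_{r+1} - \delta\theta k.\]
Now $|L_{r+1}(v)|$ is a function of the variables $\xi(u)$ with $u \in N[v]$ and $\rho(u) = r$. There are at most $b$ of these. Each such $u$ picks at most one colour, so changing $\xi(u)$ changes $|L_{r+1}(v)|$ by at most $1$. By McDiarmid's inequality,
\begin{equation} \Pr(B(v,r)) \leq \exp(-2\delta^2\theta^2k^2/b). \label{probB}
\end{equation}

\noindent
\textbf{Step 4:} \emph{Avoiding all the events.} Let $B_v$ be the union of all the events $A(v,i,r)$ and $B(v,r)$ for a fixed $v$. By (\ref{probA}) and (\ref{probB}), $\Pr(B_v) \leq e^{-k^{1/3}}$. Regard each pair $(\rho(u), \xi(u))$ as one variable. By induction on $r$, the list $L_r(v)$ is determined by the variables of the vertices within distance $r-1$ of $v$ in $G'$. Thus, $B_v$ is determined by those within distance $R+1$ of $v$. With
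\[M = b^{R+1} = e^{O(\ln^4 k)},\]
each event $B_v$ involves at most $M$ variables, and each variable is involved in at most $M$ of these events. If $|Y_j| = d$, then $C_j$ is determined by $d$ variables, and
\[\Pr(C_j) \leq q(1 - \delta/q)^d \leq k e^{-\delta d/k}.\]

Give $B_v$ the weight $2e^{-k^{1/3}}$, and give $C_j$ the weight $\exp(-|Y_j|^{1/4})$. Since $b^{1/4} \geq k^{3/8}$, Lemma~\ref{peel}(b) shows that the total weight at any variable is at most $\eta = 3Me^{-k^{1/3}}$. As $\eta M = o(1)$, the inequality required by Lemma~\ref{LLL} holds for $B_v$. For $C_j$, it suffices that
\[\delta d/k \geq \ln k + d^{1/4} + 2\eta d.\]
This holds because $d \geq k^{3/2}$ gives $d/k \geq d^{1/3} \geq k^{1/2}$, and because $\eta = o(1/k)$.

By Lemma~\ref{LLL}, we can fix an outcome in which none of the events occurs. By induction on $r$, we then have $|L_r(v)| \leq t_r$ for all $v \in V(G')$ and $r \in [R+1]$. In particular, no vertex has picked more than one colour.
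\\

\noindent
\textbf{Step 5:} \emph{The final round.} Now let each vertex $u$ of $G'$ with $\rho(u) = R+1$ and $L_{R+1}(u) \neq \emptyset$ pick a colour from $L_{R+1}(u)$, uniformly and independently. Consider a pair $(v,i)$ with $|N(v) \cap W_i^{R+1}| \geq k$. Since $A(v,i,R+1)$ does not occur, the probability that no neighbour of $v$ picks $i$ in this round is at most
\[(1 - 1/\tau)^{(1-\delta)\delta k} \leq k^{-6}.\]
Each of these events involves at most $b$ variables, and each variable is involved in at most $qb$ events. Apply Lemma~\ref{LLL} with all weights equal to $k^{-5}$ and with $\eta = qbk^{-5}$. As $\eta b = o(1)$, we obtain an outcome in which, for every such pair $(v,i)$, some neighbour of $v$ picks $i$.

Give each vertex of $G$ the colour that it picked, or an arbitrary colour if it picked none. Suppose that, for some $i$, the graph $G - N[D_i]$ has a subgraph $H$ of minimum degree at least $k$. Each $w_j$ has a neighbour of colour $i$, since $C_j$ does not occur. Thus, $V(H) \subseteq V(G') = W_i^1$. If $r \in [R]$ and $V(H) \subseteq W_i^r$, then each vertex of $H$ has at least $k$ neighbours in $W_i^r$ and lies outside $N[P_i^r] \subseteq N[D_i]$, so $V(H) \subseteq W_i^{r+1}$. Therefore, $V(H) \subseteq W_i^{R+1}$. But then each vertex of $H$ received a neighbour of colour $i$ in the final round, a contradiction.~\hfill{$\Box$}

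\section{Proof of Theorem~\ref{starresult}} \label{Starsection}

\textbf{Proof of (a).} Let $\delta = \varepsilon/4$, $g = \lfloor k/\ln^2 k \rfloor$ and $h = \lfloor (1-3\delta)\ln k \rfloor$. Then, $gh \geq (1-\varepsilon)k/\ln k$. Apply Lemma~\ref{peel} to $G$ with $b = k$. It suffices to find a $gh$-colouring of $G$ in which every $Y_j$ contains every colour. Indeed, each $G[U_i]$ is then a subgraph of $G'$, and $G'$ contains no copy of $K_{1,k}$. We will use the inequality
\begin{equation} (d/k)\ln k \geq \ln d \quad \mbox{for } d \geq k \geq 3. \label{logineq}
\end{equation}

First, place each vertex in one of $g$ parts $V_1, \dots, V_g$, uniformly and independently. For $j \in J$ with $|Y_j| = d$, let $A_j$ be the event that $|Y_j \cap V_a| < (1-\delta)d/g$ for some $a \in [g]$. Give $A_j$ the weight $d^{-3}$. By Lemma~\ref{peel}(b), we may take $\eta = 2k^{-2}$ in Lemma~\ref{LLL}. By (\ref{logineq}), $d/g \geq \ln k \ln d$, so Chernoff's inequality gives
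\[\Pr(A_j) \leq g\exp\left(-\frac{\delta^2 d}{2g}\right) \leq d^{-3}e^{-2\eta d}.\]
By Lemma~\ref{LLL}, we can fix a partition for which no $A_j$ occurs.

Next, assign $h$ colours to each part, with different parts receiving disjoint sets of colours. Fix $a \in [g]$, and colour $V_a$ with its $h$ colours, uniformly and independently. For $j \in J$, let $d = |Y_j|$ and $m = |Y_j \cap V_a|$, and let $A_j'$ be the event that one of these colours is missing from $Y_j \cap V_a$. Give $A_j'$ the weight $d^{-1-\delta}$. By Lemma~\ref{peel}(b), we may take $\eta = (1 + 1/\delta)k^{-\delta}$. By (\ref{logineq}),
\[\frac{m}{h} \geq \frac{(1-\delta)d}{gh} \geq \frac{1-\delta}{1-3\delta} \cdot \frac{d\ln k}{k} \geq (1+2\delta)\ln d.\]
Since $\eta h = o(1)$ and $\ln h = o(\ln d)$, we obtain
\[\Pr(A_j') \leq he^{-m/h} \leq d^{-1-\delta}e^{-2\eta m}.\]
By Lemma~\ref{LLL}, some colouring of $V_a$ avoids all the events $A_j'$. Doing this for each $a \in [g]$ gives the required colouring.~\hfill{$\Box$}
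\\

\noindent
\textbf{Proof of (b).} Let $\delta = \varepsilon/8$, $d = \lceil k/(1-\delta) \rceil$ and $\beta = (1-2\delta)(\ln k)/d$. Note that $d \leq 2k$. Let $A$ and $B$ be disjoint sets with $|A| = \lfloor k^{3-\delta} \rfloor$ and $|B| = k^3$. For each $a \in A$, take $d$ samples from $B$, and join $a$ to the vertices sampled. All samples are uniform and independent. Let $G_0$ be the resulting bipartite graph.

Call a subset $D$ of $A \cup B$ \emph{small} if
\[|D \cap A| \leq \delta k^2/4 \quad \mbox{and} \quad |D \cap B| \leq \beta k^3.\]
The number of small sets is $\exp(O(k^2\ln^2 k))$. Fix a small set $D$, and condition on the samples of the vertices in $D \cap A$. The set $Z$ of vertices in these samples satisfies $|Z| \leq d\delta k^2/4 \leq \delta|B|/2$.

Let $a \in A \backslash D$. The probability that all the samples of $a$ avoid $D$ is at least
\[(1-\beta)^d = (1+o(1))k^{-1+2\delta}.\]
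Given that they do, they are independent and uniform on $B \backslash D$, and each lies in $Z$ with probability at most $2\delta/3$. With conditional probability $1 - o(1)$, they are therefore distinct, and at least $(1-\delta)d \geq k$ of them lie outside $Z$. In that case, $a$ is the centre of a copy of $K_{1,k}$ in $G_0 - N[D]$. So this happens with probability at least $k^{-1+2\delta}/2$, independently for the different vertices $a \in A \backslash D$. Hence, the probability that $D$ is $K_{1,k}$-isolating is at most
\[\exp\left(-|A \backslash D| \, k^{-1+2\delta}/2\right) \leq \exp(-k^{2+\delta}/3).\]
By the union bound, we can fix $G_0$ so that no small set is $K_{1,k}$-isolating.

The number of pairwise disjoint $K_{1,k}$-isolating sets of $G_0$ is then at most
\[q_0 = \frac{4|A|}{\delta k^2} + \frac{1}{\beta} = \frac{1+o(1)}{(1-\delta)(1-2\delta)} \cdot \frac{k}{\ln k}.\]
Let $q = \lfloor q_0 \rfloor + 1$. As $K_{1,k}$ is connected, $K_{1,k}$-isolating $q$-colourings of all the components of $G_0$ would combine to give one of $G_0$. Thus, some component has none. By (\ref{upper}), $p(K_{1,k}) \leq q \leq (1+\varepsilon)k/\ln k$.~\hfill{$\Box$}

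\end{document}
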